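\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Liouville theorems that fail on the Gaussian space]{Liouville theorems for harmonic spheres that fail on the Gaussian space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k$ we construct a closed manifold which carries no harmonic sphere of dimension $2,\dots,k$, but does carry a quasi-harmonic sphere. The harmonic map heat flow into this manifold, from a flat torus of any dimension at least three, can blow up in finite time. We also construct a complete target with the same singularity into which every harmonic map from every closed manifold is constant.
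\end{abstract}
\maketitle

\section{Introduction}

Liouville theorems govern the regularity of harmonic maps. For the elliptic equation the relevant domains are the round spheres, see Sacks-Uhlenbeck \cite{SaU}, Schoen-Uhlenbeck \cite{ScU} and Lin \cite{Lin}. For the heat flow one also needs a Liouville theorem on a weighted manifold, the Gaussian space. In this paper we show that no finite number of Liouville theorems of the first kind implies the one of the second kind.

The Gaussian space is $(\R^m,|dx|^2,e^{-f}dx)$ with $f=|x|^2/4$. Its $f$-Laplacian is $\Delta_f=\Delta-\frac12x\cdot\nabla$. A smooth map $U$ from $\R^m$ to a Riemannian manifold $N$ is $f$-harmonic if its tension field satisfies
$$\tau(U)=\tfrac12\,dU(x).$$
Equivalently, $U(x/\sqrt{-t})$ solves the heat flow $\partial_tu=\tau(u)$ for $t<0$. A \emph{quasi-harmonic sphere} is a nonconstant $f$-harmonic map with $\int|dU|^2e^{-f}dx<\infty$. A \emph{harmonic $l$-sphere} is a nonconstant harmonic map from the round sphere $S^l$, $l\ge2$.

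Let $N$ be closed. Lin \cite{Lin} proved that if $N$ carries no harmonic $l$-sphere for $2\le l\le m-1$, then stationary harmonic maps from $m$-manifolds to $N$ are smooth. Building on Struwe \cite{St}, Lin-Wang \cite{LW} proved that the heat flow from a closed $m$-manifold stays smooth if, in addition, $N$ carries no quasi-harmonic sphere of dimension $3,\dots,m$. This extends the global existence theorem of Eells-Sampson \cite{ES}. Both hypotheses also appear in the partial regularity theory, see \cite{CHN}.

It is natural to ask whether the second hypothesis is needed. The known criteria for it rest on strict convexity, and exclude both kinds of spheres at once. Strictly convex functions of controlled growth on the universal cover were used by Ding-Lin \cite{DL}, Li-Zhu \cite{LZ}, Li-Yang \cite{LY} and Li-Sun \cite{LS1}, and regular balls by Li-Wang \cite{LiW}. Hua-Liu-Xia \cite{HLX} treated Hadamard targets by potential theory on weighted manifolds. Recently Li-Sun \cite{LS2} removed all growth conditions: a closed manifold has no quasi-harmonic sphere if every compact subset of its universal cover supports a strictly convex function. On the other hand, the quasi-harmonic spheres of Fan \cite{Fan}, Gastel \cite{Ga} and Glogi\'c-Kistner-Sch\"orkhuber \cite{GKS} lie in targets containing totally geodesic spheres.

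Our main result shows that the second hypothesis is independent of the first in every dimension.

\begin{theorem}\label{main}
For every integer $k\ge2$ there is a closed $12$-dimensional Riemannian manifold $N$, diffeomorphic to a hyperbolic manifold, with the following properties.
\begin{enumerate}[(i)]
\item Every harmonic map $S^l\to N$ with $2\le l\le k$ is constant.
\item There is a quasi-harmonic sphere $U:\R^3\to N$.
\end{enumerate}
\end{theorem}

No bound on the energy is assumed in (i). Harmonic $2$-spheres are conformal, which by itself can rule them out. There is no such structure for $l\ge3$, and these dimensions are the substance of the theorem.

The map $U$ does occur as a singularity of the flow on closed domains.

\begin{theorem}\label{flow}
Let $N$ and $U$ be the manifold and the map constructed for Theorem \ref{main}. Let $M=M_1\times M_2$, where $M_1$ is a closed $3$-manifold which is flat near some point and $M_2$ is a closed manifold or a point. Then there is a smooth null-homotopic map $M\to N$ whose heat flow blows up at a finite time $T$. Moreover $\sup_M|du|\asymp(T-t)^{-1/2}$, and the parabolic rescalings of the flow at a singular point converge to $U$.
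\end{theorem}

For instance, $M$ may be a cubical flat torus of any dimension $m\ge3$. Taking $k\ge m-1$ and using Lin's theorem, we get a closed target for which all stationary harmonic maps from $m$-manifolds are smooth, while the heat flow from an $m$-manifold is not.

The manifold $N$ depends on $k$, and we do not know whether a single closed manifold works for all $k$. If the target is only required to be complete, then one target works for all closed domains.

\begin{theorem}\label{complete}
There is a complete metric on $\R^{12}$, hyperbolic outside a compact set and with convex distance function from the origin, such that every harmonic map into it from a closed connected Riemannian manifold, of any dimension, is constant. This target carries a quasi-harmonic sphere with bounded image, and the conclusion of Theorem \ref{flow} holds for it.
\end{theorem}

Thus strict convexity cannot be replaced by convexity in the criteria above, even if all harmonic maps from closed manifolds are assumed to be constant. The example also shows that this last property does not force the existence of strictly convex functions on compact sets. Kendall \cite{Ke} showed that the absence of closed geodesics does not force it; see \cite{AJ} for a discussion of these properties.

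We now describe the proofs. We embed a compactification $\Sigma$ of the Gaussian space into a geodesic sphere of a modified hyperbolic space. The profile is $x/\sqrt{1+|x|^2}$ and the metric is fitted to it, as in \cite{GKS}. The codimension is used to make the second fundamental form of $\Sigma$ as large as possible. Then a harmonic map with image in $\Sigma$ is a harmonic morphism, in the sense of Fuglede \cite{Fu} and Ishihara \cite{Is}, into the compactified Gaussian space. We prove a Liouville theorem for such morphisms, and Theorem \ref{complete} follows from it.

For a closed target, the universal cover contains infinitely many copies of $\Sigma$, and a harmonic sphere may visit many of them. We have no energy or gradient estimate. As in \cite{HLX}, we use scalar potential theory in place of the Bochner formula. We select an outermost copy, and a scale at which the energy near that copy has Green potential one. Points of $\Sigma$ are polar, and this allows us to extract a continuous harmonic morphism at the selected scale. The Liouville theorem then gives a contradiction.

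Section \ref{s2} contains the Liouville theorem for morphisms. In Section \ref{s3} we construct the targets. Theorem \ref{main} is proved in Section \ref{s4}, and the singular flows are constructed in Section \ref{s5}.

\section{Harmonic morphisms into the Gaussian space}\label{s2}

Let $\B$ be the closed unit ball of $\R^3$. We identify the Gaussian space with its interior by
$$z=\frac{x}{\sqrt{1+|x|^2}},\qquad w:=1-|z|^2=\frac1{1+|x|^2}.$$
Put $A=I-(1+w)z\otimes z$. A direct computation gives
\begin{equation}\label{zcomp}
\langle\nabla z^a,\nabla z^b\rangle=wA^{ab},\qquad \Delta_fz=-w\left(3w+\tfrac52\right)z.
\end{equation}
Hence $\Delta_f(F\circ z)=(w\,\cL F)\circ z$, where
$$\cL=A^{ab}\partial_a\partial_b-\left(3w+\tfrac52\right)z^a\partial_a$$
has coefficients which are smooth up to $\partial\B$. We record that $0\le A\le I$ and
\begin{equation}\label{Afacts}
Az=w^2z,\quad \tr A=2+w^2,\quad A(dw,dw)=4|z|^2w^2,\quad \cL w=1\ \text{on }\partial\B.
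\end{equation}
Also $\cL|z-q|^2=2\tr A\ge4$ at $z=q$, for each $q\in\B$.

The first lemma says that all points of $\B$ are polar.

\begin{lemma}\label{polar}
For each $q\in\B$ there is a smooth function $V_q\ge0$ on $\B\setminus\{q\}$ such that $V_q\to\infty$ and $\cL V_q\to-\infty$ at $q$.
\end{lemma}

\begin{proof}
If $q=z(x_0)$ is an interior point, cut off $|x-x_0|^{-1/2}$. Its $f$-Laplacian is $-\frac14|x-x_0|^{-5/2}+O(|x-x_0|^{-3/2})$. If $|q|=1$, let $\varphi=1-\langle z,q\rangle$ and $V_q=\log(2/\varphi)$. Then $A(d\varphi,d\varphi)\le1-\langle z,q\rangle^2\le2\varphi$, so $\cL V_q\le(2-\cL\varphi)/\varphi$. Finally $\cL\varphi\to\frac52$ at $q$.
\end{proof}

Let $M$ be a connected Riemannian manifold of dimension $l$. We call a continuous map $v:M\to\B$ an \emph{$\cL$-morphism} if there is a Radon measure $\sigma\ge0$ on $M$ such that, in the sense of distributions,
\begin{equation}\label{morph}
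\Delta F(v)=(\cL F)(v)\,\sigma\qquad\text{for all }F\in C^\infty(\B).
\end{equation}

\begin{theorem}\label{morphthm}
An $\cL$-morphism $v$ is constant in each of the following cases:
\begin{enumerate}[(i)]
\item $M$ is closed and $v$ is smooth;
\item $M$ is a round sphere or $\R^l$, and $\sup_y\sigma(B_1(y))<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply the identity $2|\nabla\phi|^2=\Delta\phi^2-2\phi\Delta\phi$ to mollifications of $F(v)$ and use \eqref{morph}. This shows that $F(v)\in W^{1,2}_{\rm loc}$ and
\begin{equation}\label{grad}
|\nabla F(v)|^2\,dy\le A(dF,dF)(v)\,\sigma.
\end{equation}
Let $W=w(v)$. We first show that the zero set of $W$ is open. Suppose that $W(y_0)=0$, and put $q=v(y_0)$. We claim that
\begin{equation}\label{lip}
W\le C\,d(\cdot,y_0)\quad\text{near }y_0.
\end{equation}
This is clear in case (i). In case (ii), near $q$ we have $\frac12\le\cL w\le2$, $\cL|z-q|^2\ge2$ and $|\cL\langle e,z\rangle|\le3$ for unit vectors $e$. So the functions
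$$W,\qquad |v-q|^2-W,\qquad 6W\pm\langle e,v-q\rangle$$
are subharmonic near $y_0$, and they vanish at $y_0$. Write $B_r=B_r(y_0)$ and $n(r)=\fint_{B_r}W$. The mean value inequality, the Poincar\'e inequality and \eqref{grad} give, for small $r$,
$$n(r)\le\fint_{B_r}|v-q|^2\le Cr^{2-l}\sigma(B_r)+36\,n(r)^2.$$
Let $\eta$ be a standard cut-off function for $B_r\subset B_{2r}$. By \eqref{Afacts} and \eqref{grad},
$$\frac12\int\eta^2d\sigma\le-2\int\eta\langle\nabla\eta,\nabla W\rangle\le4\Big(\sup_{B_{2r}}W\Big)\|\nabla\eta\|_{L^2}\Big(\int\eta^2d\sigma\Big)^{1/2}.$$
Since $\sup_{B_{2r}}W\le Cn(4r)$, we get $\sigma(B_r)\le Cr^{l-2}n(4r)^2$. As $n$ is nondecreasing, it follows that $n(r)\le Cn(4r)^2$. Since $n(r)\to0$, this yields $n(r)\le n(4r)/4$ for small $r$, and \eqref{lip} follows.

By \eqref{Afacts}, for every $\eps>0$,
$$\cL(w+\eps)^{-l}\le l(w+\eps)^{-l-1}\big(-\cL w+4(l+1)w\big).$$
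Thus $(W+\eps)^{-l}$ is superharmonic on a ball about $y_0$ which does not depend on $\eps$. The increasing limit $W^{-l}$ is either locally integrable or identically infinite on this ball. The first alternative contradicts \eqref{lip}. So $W=0$ near $y_0$.

If $W\equiv0$, then $\sigma=\Delta W=0$, and $v$ is constant by \eqref{grad}. Otherwise $W>0$ everywhere, and $X=v/\sqrt W:M\to\R^3$ satisfies
$$\Delta F(X)=(\Delta_fF)(X)\,W^{-1}\sigma\qquad\text{for all }F\in C^\infty(\R^3).$$
Let $\mathcal H(t)=\int_0^te^{r^2/4}dr$. For every unit vector $e$, the function $\mathcal H(\langle e,x\rangle)$ is $f$-harmonic. Hence $P_e=\mathcal H(\langle e,X\rangle)$ is harmonic on $M$. If $M$ is closed, we are done.

Let $M=\R^l$. Fix a nonzero radial function $0\le\varphi\in C_0^\infty(\R^3\setminus\{0\})$, and define a radial function $g$ by
$$g(0)=0,\qquad g'(r)=r^{-2}e^{r^2/4}\int_0^r\varphi(t)\,t^2e^{-t^2/4}dt.$$
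Then $\Delta_fg=\varphi$ and $g\ge e^{|x|^2/8}-C$. So $g(X)\ge0$ and $0\le\Delta g(X)\le C\sigma$. Since $\sigma(B_r)\le Cr^l$ for $r\ge1$, the spherical means of $g(X)$ grow at most quadratically. By subharmonicity, so does $g(X)$. As $|P_e|\le C(1+g(X))^3$, every $P_e$ is a polynomial.

Restrict to a ray $y=ty_1$, and let $d_e\ge0$ be the degree of $P_e$ in $t$. Since $\log|\mathcal H(r)|\sim r^2/4$, the quotient $\langle e,X\rangle/\sqrt{4\log t}$ converges to $\pm\sqrt{d_e}$. Thus $X/\sqrt{4\log t}$ converges to a vector $X_\infty$ such that $\langle e,X_\infty\rangle^2=d_e$ is an integer for every unit vector $e$. This forces $X_\infty=0$, so all $d_e$ vanish. Hence $X$ is constant on every ray, which proves the theorem.
\end{proof}

\section{$f$-harmonic maps into modified hyperbolic spaces}\label{s3}

Let $(S,\gamma)$ be the unit sphere in $\mathbb C^6$. Let $\Xi$ be the set of the six vectors $\mathbf e_a\pm\mathbf e_b\in\R^3$, $a<b$, and put
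$$\iota(z)=6^{-1/2}\big(e^{i\langle\xi,z\rangle}\big)_{\xi\in\Xi}\in S.$$
This map is an embedding of $\{|z|\le2\}$, and $\iota^*\gamma=\frac23|dz|^2$. We write $\Sigma=\iota(\B)$ and $\Sigma'=\iota(\{|z|<1.1\})$, and we identify $\Sigma$ with $\B$.

Let $II$ be the second fundamental form of $\Sigma'$. For real numbers $c_\xi$ with sum zero, the vector $n=6^{-1/2}(c_\xi e^{i\langle\xi,z\rangle})_\xi$ is tangent to $S$ and normal to $\Sigma'$, and
$$\langle II,n\rangle=-\frac16\sum_\xi c_\xi\,\xi\otimes\xi.$$
The matrices $\xi\otimes\xi$ form a basis of the symmetric matrices, and each has trace $2$. So every trace-free symmetric form is a normal component of $II$.

Choose $b\in C^\infty(S)$ whose value and normal gradient along $\Sigma$ satisfy
$$b=b_0(w),\qquad b_0'(w)=\frac{3w+\frac52}{2(2-w^2)},\qquad \nabla^\perp b=\frac{3}{2\tr A}A^{ab}II_{ab}.$$
Put $\gamma_0=e^{2b}\gamma$ and $U=\iota\circ z$. Then \emph{$U:\R^3\to(S,\gamma_0)$ is $f$-harmonic}. Indeed, the conformal change adds $2\,dU(\nabla(b\circ U))-|dU|^2_\gamma\nabla b$ to the tension field. By \eqref{zcomp} and \eqref{Afacts}, the normal and tangential parts of $w^{-1}(\tau(U)-\frac12dU(x))$ are therefore
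$$A^{ab}II_{ab}-\tfrac23(\tr A)\nabla^\perp b\qquad\text{and}\qquad\Big(-\big(3w+\tfrac52\big)+2(2-w^2)b_0'\Big)d\iota(z).$$
Both vanish. We have $|dU|^2_{\gamma_0}=wa$, where $a=\frac23e^{2b_0}\tr A>0$ on $\Sigma$. Put
$$L=a^{-1}\cL.$$

The next lemma converts $L$-subharmonicity on $\Sigma$ into convexity in $S$. Here $D^2$ denotes the Hessian of $\gamma_0$.

\begin{lemma}\label{ext}
Let $F\in C^\infty(\Sigma)$.
\begin{enumerate}[(i)]
\item $F$ has a smooth extension $\beta$ to $S$ with $D^2\beta=(LF)\gamma_0$ on $T\Sigma$.
\item Let $\beta_0$ be a continuous extension of $F$ to $S$, and let $\eps>0$. Let $\mu\in C(S)$ satisfy $\mu<LF$ on a compact set $K\subset\Sigma$. Then $F$ has a smooth extension $\beta$ such that $|\beta-\beta_0|<\eps$ on $S$ and $D^2\beta>\mu\gamma_0$ on $T_qS$ for all $q\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $T\Sigma$, the form $D^2\beta$ is the intrinsic Hessian of $F$ minus the component of the second fundamental form along $\nabla^\perp\beta$. The trace-free part of the second fundamental form is conformally invariant. So we can choose $\nabla^\perp\beta$ smoothly in such a way that $D^2\beta=\mu_0\gamma_0$ on $T\Sigma$ for some function $\mu_0$. Since $U$ is $f$-harmonic, $\Delta_f(\beta\circ U)=\mu_0|dU|^2_{\gamma_0}$. Thus $\mu_0=LF$ in the interior of $\Sigma$, and by continuity everywhere.

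For (ii), add a large multiple of $d(\cdot,\Sigma')^2$ to this extension near $\Sigma$. Along $\Sigma$ this changes only the normal block of the Hessian, and it gives the required inequality on $K$. Then use a cut-off function to join the result, outside a small neighbourhood of $\Sigma$, to a smooth approximation of $\beta_0$.
\end{proof}

We now build the targets. Fix a smooth function $\psi\ge0$ on $S$ whose zero set is $\Sigma$. For a sufficiently large $s_0>2$, there is a smooth function $\omega$ on $\R\times S$ with
$$\omega=b+s\psi+s^3\ \text{ near }s=0,\qquad \omega=s\ \text{ for }|s|\ge s_0-1,\qquad \partial_s\omega>0\ \text{ for }s\ne0.$$
Let $\chi(s)$ be a cut-off function which equals $1$ near $0$ and is supported in $|s|<s_0-1$. For large $R$, put
$$\lambda=\tfrac12e^R,\qquad \omega_R=\omega+(1-\chi)\log\big(1-e^{-2(R+s)}\big),\qquad \gamma_s=e^{2\omega_R(s,\cdot)}\gamma.$$
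Write the points of $\R^{12}$ as $(R+s)\theta$, with $s\ge-R$ and $\theta\in S$. Let $Y_R$ be $\R^{12}$ with the metric
$$g_R=ds^2+\lambda^2\gamma_s.$$
For $|s|\ge s_0-1$ this is the hyperbolic metric $ds^2+\sinh^2(R+s)\gamma$. We call $\cC=\{s\le s_0\}$ the \emph{core}. As $R\to\infty$, $\omega_R\to\omega$ smoothly on compact sets, and $\omega_R=\omega$ near $s=0$. So for large $R$, the function $\omega':=\partial_s\omega_R$ is nonnegative and vanishes exactly on $\{0\}\times\Sigma$.

A harmonic map $u=(s,\theta)$ into $Y_R$ satisfies, away from the origin,
\begin{equation}\label{eqs}
\Delta s=\lambda^2\omega'|\nabla\theta|^2_{\gamma_s},\qquad
\Delta\beta(\theta)=D^2_{\gamma_s}\beta(\nabla\theta,\nabla\theta)-2\omega'\langle\nabla s,\nabla\beta(\theta)\rangle
\end{equation}
for all $\beta\in C^\infty(S)$.

The second fundamental form $\omega'\lambda^2\gamma_s$ of the hypersurface $\{s=0\}$ vanishes at the points of $\Sigma$. Hence $(0,U)$ is $f$-harmonic as a map into $Y_R$. It is nonconstant and has bounded gradient, so it is a quasi-harmonic sphere. We denote it again by $U$.

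\begin{proposition}\label{onecore}
Every harmonic map from a closed connected manifold $M$ to $Y_R$ is constant.
\end{proposition}

\begin{proof}
The function $(R+s)^2$ is smooth and convex, and it is strictly convex off $\{0\}\times\Sigma$. Its composition with $u$ is subharmonic, hence constant. So $du=0$ wherever $u\notin\{0\}\times\Sigma$. By connectedness, either $u$ is constant or its image lies in $\{0\}\times\Sigma$. In the second case, \eqref{eqs} and Lemma \ref{ext}(i) give $\Delta F(\theta)=(LF)(\theta)|\nabla\theta|^2_{\gamma_0}$ for all $F\in C^\infty(\Sigma)$. So $\theta$ is a smooth $\cL$-morphism, and Theorem \ref{morphthm} applies.
\end{proof}

Closed hyperbolic $12$-manifolds exist \cite{Bo}, and their fundamental groups are residually finite. So for every $D$ there is one in whose universal cover the lifts of some point are at mutual distance at least $D$. For $D>2(R+s_0)$, replace the ball of radius $R+s_0$ about this point by the core of $Y_R$. This gives a closed manifold $N_{R,D}$ which carries the quasi-harmonic sphere $U$. Its universal cover $\widetilde N_{R,D}$ is hyperbolic space with the metric changed in a family of disjoint cores.

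\section{Liouville type theorems}\label{s4}

In this section we prove Theorem \ref{main}. Harmonic spheres lift to the universal cover, where we use the coordinates $(s,\theta)$ centred at one core $\cC$. We shall use the following form of the maximum principle: where the metric is hyperbolic, the distance from a harmonic map to a closed convex set is subharmonic.

We begin by selecting an outermost core.

\begin{lemma}\label{leaf}
Let $R$ be large and $0<\eps\le e^{-R}$. If $D$ is large in terms of $R$ and $\eps$, then every harmonic sphere $u$ in $\widetilde N_{R,D}$ can be moved by a deck transformation so that, for some $\theta_u\in S$,
\begin{enumerate}[(a)]
\item the image of $u$ meets $\cC$;
\item every other core which it meets lies in $\{s>s_0+1,\ d(\theta,\theta_u)\le\eps\}$;
\item on the image, $s\le s_0$ wherever $d(\theta,\theta_u)\ge10e^{-R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
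The image meets a core, since otherwise $u$ is constant. Among the centres of the cores which it meets, fix one, $o_1$, and let $o$ be one farthest from $o_1$ in the hyperbolic metric. Take $o$ as the centre of $\cC$. Let $\theta_u$ be the direction of $o_1$; it is arbitrary if $o=o_1$. If $o'\ne o$ is another of these centres, then $d(o_1,o')\le d(o_1,o)$ and $d(o,o')\ge D$. By the law of cosines, the angle at $o$ between $o'$ and $o_1$ has cosine at least $\tanh(D/2)$.

Use the Klein model centred at $o$. For large $D$, the other cores met by $u$ lie in the set $E$ of points within Euclidean distance $\eps/2$ of $\theta_u$. This gives (b). By the maximum principle, the image lies in the convex hull of $\cC\cup E$. A point of this hull outside $\cC$ lies on a segment from $\cC$ to $E$. The part of this segment outside $\cC$ has Euclidean length at most $1/\cosh(R+s_0)\le2e^{-R}$. This gives (c).
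\end{proof}

Next we show that a harmonic sphere cannot enter this core only through a narrow cone.

\begin{lemma}\label{cone}
There is $\delta>0$, and for every large $R$ there is $\eps(R)\in(0,e^{-R}]$, such that no harmonic sphere satisfying (a) and (b) with $\eps=\eps(R)$ has its image in
$$\{s<-s_0\}\cup\{d(\theta,\theta_u)\le\delta\}.$$
\end{lemma}

\begin{proof}
Let $F=1-\langle\theta,\theta_u\rangle$. The derivatives of $\omega_R$ along $S$ are bounded uniformly in $s$ and $R$. So we can fix $\delta\le\frac12$ such that $D^2_{\gamma_s}F\ge\frac12\gamma$ on $\{d(\theta,\theta_u)\le\delta\}$, for all $s$ and $R$.

Suppose that $u$ is as in the statement. The ball $\{s\le-s_0\}$ is hyperbolic. So the part of the image in this ball lies in the convex hull of the part on its boundary. For large $R$, it follows that the whole image lies in $\{d(\theta,\theta_u)\le\delta,\ s\ge1-R\}$.

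Let $\Theta(s)=(s_0+1-s)_+^n$, with $n\ge3$ so large that $\Theta''+2\omega'\Theta'\ge0$ for $s\ge1-R$. Put $\Psi=F(\theta)+\eta\Theta(s)$. Outside the other cores, \eqref{eqs} gives
\begin{align*}
\Delta\Psi+2\omega'\langle\nabla s,\nabla\Psi\rangle
&=D^2_{\gamma_s}F(\nabla\theta,\nabla\theta)+\eta\Theta'\lambda^2\omega'|\nabla\theta|^2_{\gamma_s}+\eta(\Theta''+2\omega'\Theta')|\nabla s|^2\\
&\ge\tfrac14|\nabla\theta|^2_\gamma,
\end{align*}
provided that $\eta=\eta(R)>0$ is small. Choose $\eps(R)^2<\eta$. Then $\Psi<\eta$ on the other cores met by $u$, whereas $\Psi\ge\eta$ on $\cC$. By the strong maximum principle $\Psi$ is constant. Then $\theta$ is constant and $s$ is harmonic, so $u$ is constant. This is a contradiction.
\end{proof}

For each large $R$, fix $D$ as in Lemma \ref{leaf} with $\eps=\eps(R)$, and write $N_R=N_{R,D}$.

\begin{theorem}\label{liouville}
For every $l\ge2$ and all sufficiently large $R$, the manifold $N_R$ carries no harmonic $l$-sphere.
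\end{theorem}

We argue by contradiction. Suppose that $R_j\to\infty$ and that $u_j=(s_j,\theta_j)$ are harmonic $l$-spheres in $\widetilde N_{R_j}$, normalized as in Lemma \ref{leaf}. We pass to subsequences freely, and assume that $\theta_{u_j}\to\theta_*$. Put $\Sigma^*=\Sigma\setminus\{\theta_*\}$. For every neighbourhood $O$ of $\theta_*$ and all large $j$, property (c) shows that $s_j\le s_0$, and that \eqref{eqs} holds, wherever $\theta_j\notin O$. Define
$$e_j=|\nabla\theta_j|^2_{\gamma_0},\qquad \cU_j=\{|s|\le s_0,\ \omega'\le1/\lambda\},\qquad \sigma_j=e_j\one_{\cU_j}(u_j),$$
where $\omega'$ and $\lambda$ are those of $R_j$. The sets $\cU_j$ shrink to $\{0\}\times\Sigma$.

\subsection{Barriers}

\begin{lemma}\label{barrier}
Let $\beta\in C^\infty(S)$ and $\mu\in C(S)$. Assume that $\beta(\theta_*)<-s_0$, and that $D^2\beta>\mu\gamma_0$ at each point of $\Sigma\cap\{\beta\ge0\}$. Put $h_j=(s_j+\beta(\theta_j))_+$ where $\beta(\theta_j)\ge-s_0$, and $h_j=0$ elsewhere. Then there is $c>0$ such that, for large $j$, $h_j^3$ is of class $C^2$ and
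\begin{equation}\label{bar}
\Delta h_j^3\ge3h_j^2\big(\mu(\theta_j)\sigma_j+(e_j-\sigma_j)+c|\nabla h_j|^2\big).
\end{equation}
If moreover $\mu(\theta_j)>0$ almost everywhere on $\{h_j\sigma_j>0\}$, then $h_j\equiv0$.
\end{lemma}

\begin{proof}
We drop the index $j$. Near the points where $\beta(\theta)=-s_0$ we have $s\le s_0$, so the two definitions of $h$ match and $h^3\in C^2$. On $\{h>0\}$, the function $s$ takes values in a bounded interval independent of $j$, and $h\le1/c$ with $c=(s_0+\max|\beta|)^{-1}$. On this set,
$$-2\omega'\langle\nabla s,\nabla\beta(\theta)\rangle\ge-2\omega'\langle\nabla h,\nabla\beta(\theta)\rangle\ge-c|\nabla h|^2-C\omega'|\nabla\theta|^2_{\gamma_s}.$$
So for large $j$, \eqref{eqs} gives
$$\Delta h+c|\nabla h|^2\ge\tfrac12\lambda^2\omega'|\nabla\theta|^2_{\gamma_s}+D^2_{\gamma_s}\beta(\nabla\theta,\nabla\theta).$$
Outside $\cU_j$ we have $\lambda^2\omega'\ge\lambda\to\infty$, so the right side is at least $e$. In $\cU_j$, the points with $h>0$ accumulate only on $\{0\}\times(\Sigma\cap\{\beta\ge0\})$, so the right side is at least $\mu(\theta)e$. Since $\Delta h^3\ge3h^2(\Delta h+2c|\nabla h|^2)$, we obtain \eqref{bar}.

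Under the last assumption, $h^3$ is subharmonic and hence constant. If the constant were positive, \eqref{bar} would give $e=0$, and $u$ would be constant.
\end{proof}

Let $O$ be a neighbourhood of $\theta_*$ and let $\eps\in(0,1)$. Apply the lemma with $\mu=1$ and a function $\beta\le-\eps$ which equals $-\eps$ outside $O$. We find that for large $j$,
\begin{equation}\label{top}
s_j\le\eps\quad\text{wherever }\theta_j\notin O.
\end{equation}

Extend each $V_q$ from Lemma \ref{polar} to a continuous function $S\to[0,\infty]$ which is infinite only at $q$. If $\theta_*\in\Sigma$, let $V=V_{\theta_*}$. Otherwise, let $V:S\to[0,\infty]$ be continuous, infinite exactly at $\theta_*$, and zero on $\Sigma$. Fix $c_0>0$ such that $LV<0$ on $\Sigma^*\cap\{V\ge c_0\}$, and put
$$K_0=\{V\le c_0+1\},\qquad \nu_j=\sigma_j\one_{K_0}(\theta_j).$$

Call a continuous function $\beta:S\to[-\infty,\infty)$ \emph{admissible} if $\beta(\theta_*)=-\infty$ and $\beta|_\Sigma$ is smooth where it is finite. Compose such a $\beta$ with a smooth nondecreasing function which is the identity on $[-s_0-1,\infty)$ and constant near $-\infty$. Then apply Lemma \ref{ext}(ii), with $\eps\le\frac12$ and a continuous function $\mu$ such that $\mu<L\beta$ on $\Sigma\cap\{\beta\ge0\}$. The result satisfies the hypotheses of Lemma \ref{barrier}. We call it an \emph{$\eps$-smoothing} of $\beta$.

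For a smoothing of $\beta=s_0+2-\kappa V$, $\kappa>0$, we can take $\mu$ to be a positive constant outside $K_0$. Then \eqref{bar} gives
\begin{equation}\label{gain}
\Delta h_j^3\ge c\,h_j^2\big(e_j+|\nabla h_j|^2\big)-C\nu_j,
\end{equation}
with positive constants independent of $j$.

We claim that $\int\nu_j>0$ for large $j$. Choose $\kappa$ so that $\kappa V\le1$ outside the $\delta/2$-ball about $\theta_*$. If $\nu_j=0$ almost everywhere, then $h_j\equiv0$ by Lemma \ref{barrier}. Hence $s_j<-s_0$ wherever $\theta_j$ lies outside this ball. This contradicts Lemma \ref{cone}.

\subsection{The choice of scale}

The maximum of $(\alpha-\Delta)^{-1}\nu_j$ is continuous in $\alpha>0$. It tends to $\infty$ as $\alpha\to0$, and to $0$ as $\alpha\to\infty$. Choose $\alpha_j$ for which it equals $1$. If $\alpha_j>1$, dilate the domain so that $\alpha_j$ becomes $1$; this does not change the potential. Thus the domain $M_j$ is a round sphere of radius at least $1$, we have $\alpha_j\le1$, and $\alpha_j=1$ if the radius exceeds $1$.

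Write $G_j=(\alpha_j-\Delta)^{-1}$. By the maximum principle, there is a point $x_j$ in the support of $\nu_j$ such that
\begin{equation}\label{norm}
G_j\nu_j(x_j)=\max G_j\nu_j=1.
\end{equation}
We may assume that $u_j(x_j)\to(0,p)$ with $p\in\Sigma^*$. We may also assume that $(M_j,x_j)$ converges smoothly to $(M,x_\infty)$, where $M$ is a round sphere or $\R^l$. As usual, we regard compact subsets of $M$ as subsets of $M_j$.

We have $G_j=\int_0^\infty e^{-\alpha_jt}e^{t\Delta}dt$. The two-sided Gaussian bounds for the heat kernel \cite{LYau} give the following facts, with constants independent of $j$.
\begin{enumerate}[(G1)]
\item If $g\ge0$, then $\sum_{n\ge0}4^{-n}\fint_{B_{2^{-n}}(y)}g\le C\,G_jg(y)$.
\item If $H\ge0$ and $(\alpha_j-\Delta)H\ge0$, then $\fint_BH\le C(r_0)H(y)$ for every ball $B\ni y$ of radius at most $r_0$.
\item The probability densities $\alpha_jG_j(x_j,\cdot)$ are tight and uniformly integrable. If $M=\R^l$, they are at most $Ce^{-d/C}$ at distance $d\ge1$ from $x_j$.
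\end{enumerate}

Let $\Omega=(-1,1)\times(S\setminus\{\theta_*\})$, and let $K\subset\Omega$ be compact. For small $\kappa$, the function $h_j$ in \eqref{gain} is at least $1$ on $u_j^{-1}(K)$. Apply $G_j$ to \eqref{gain}, and use \eqref{norm} together with the identity $G_j\Delta\Phi=\alpha_jG_j\Phi-\Phi$. We get, for large $j$,
\begin{equation}\label{pot}
G_j\big[\one_K(u_j)\big(e_j+|\nabla s_j|^2\big)\big]\le C_K\quad\text{on }M_j.
\end{equation}

This bound lets us simplify the barriers. For an admissible $\beta$, put
$$\phi_\beta(s,\theta)=\big(\min\{s,0\}+\beta(\theta)\big)_+^3.$$
Let $m_\beta\in C(S)$ be any extension of $3\beta_+^2L\beta$ from $\Sigma$ which vanishes near $\theta_*$.

\begin{lemma}\label{simple}
There are functions $\Phi_j\in C^2(M_j)$ and $\rho_j\ge0$ such that
$$\Delta\Phi_j\ge m_\beta(\theta_j)\sigma_j-\rho_j,\qquad \max|\Phi_j-\phi_\beta(u_j)|\to0,\qquad \max G_j\rho_j\to0.$$
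\end{lemma}

\begin{proof}
Take an $\eps$-smoothing of $\beta$, with $\mu>L\beta-\eps$ on $\Sigma\cap\{\beta\ge0\}$. By \eqref{top}, $|h_j^3-\phi_\beta(u_j)|\le C\eps$ for large $j$. Since $\cU_j$ shrinks to $\{0\}\times\Sigma$, \eqref{bar} gives
$$\Delta h_j^3\ge m_\beta(\theta_j)\sigma_j-C\eps\one_K(u_j)e_j$$
for large $j$. Here $C$ and the compact set $K\subset\Omega$ do not depend on $\eps$. Now use \eqref{pot}, and let $\eps=\eps_j\to0$ slowly.
\end{proof}

\subsection{The limit map}

Let $\cZ$ be the set of pairs $(y,p')\in M\times\Sigma^*$ such that, along some subsequence, there are points $y_j\to y$ with $u_j(y_j)\to(0,p')$. It is closed in $M\times\Sigma^*$ and contains $(x_\infty,p)$.

\begin{lemma}\label{limit}
After passing to a subsequence, there is a continuous map $v:M\to\Sigma$ such that $u_j\to(0,v)$ and $v\ne\theta_*$ almost everywhere. Moreover, $\cZ$ is contained in the graph of $v$.
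\end{lemma}

\begin{proof}
By \eqref{pot} and (G1), $\zeta(u_j)$ is bounded in $W^{1,2}_{\rm loc}$ for every $\zeta\in C_0^\infty(\Omega)$. So we may assume that $u_j$ converges almost everywhere in the one-point compactification of $\Omega$. Points outside $\Omega$ are sent to the point at infinity. We define $\cZ$ for this subsequence.

Let $(y,p')\in\cZ$ and $q\in\Sigma\setminus\{p'\}$. For $\kappa>0$, consider the admissible function
$$\beta=1-\psi-\kappa(V+V_q).$$
By Lemma \ref{polar}, $L(V+V_q)$ is bounded above, and it is negative near $\theta_*$. So we can choose $m_\beta$ with $m_\beta(\theta_j)\sigma_j\ge-C\kappa\one_K(u_j)e_j$, where $C$ and the compact set $K\subset\Omega$ do not depend on $\kappa$. With the notation of Lemma \ref{simple}, put
$$H_j=1+\max|\Phi_j-\phi_\beta(u_j)|-\Phi_j+G_j\big[C\kappa\one_K(u_j)e_j+\rho_j\big].$$
Then $H_j\ge1-\phi_\beta(u_j)\ge0$ and $(\alpha_j-\Delta)H_j\ge0$. By \eqref{pot}, $H_j(y_j)\le C\kappa+o(1)$ along the subsequence defining $(y,p')$. So (G2) gives, along this subsequence,
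\begin{equation}\label{harn}
\limsup_j\fint_{B_r(y)}\big(1-\phi_\beta(u_j)\big)\le C\kappa\qquad(0<r\le r_0),
\end{equation}
where $C$ depends on $p'$, $q$ and $r_0$, but not on $r$ or $\kappa$.

First take $(y,p')=(x_\infty,p)$, with $r_0$ arbitrary, and let $\kappa\to0$. By \eqref{top}, $\phi_\beta(u_j)\to0$ wherever $u_j$ tends to infinity in $\Omega$, and a finite limit $(s,\theta)$ has $s\le0$. So \eqref{harn} shows that almost everywhere the limit is finite and satisfies $s=\psi(\theta)=0$. That is, it has the form $(0,v)$ with $v\in\Sigma^*$. In particular $(y,v(y))\in\cZ$ for almost every $y$.

Now divide \eqref{harn} by $\kappa$ and use Fatou's lemma. We get
\begin{equation}\label{Vq}
\sup_{r\le1}\fint_{B_r(y)}V_q(v)<\infty\qquad\text{for all }(y,p')\in\cZ\text{ and }q\in\Sigma\setminus\{p'\}.
\end{equation}

Let $\zeta\in C^\infty(\Sigma)$ vanish near $\theta_*$. By \eqref{pot}, (G1) and lower semicontinuity, $\zeta(v)\in W^{1,2}_{\rm loc}$ and
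$$\sum_n4^{-n}\fint_{B_{2^{-n}}(y)}|\nabla\zeta(v)|^2<\infty\qquad\text{for every }y\in M.$$
Let $\pi_n$ be the image under $v$ of the normalized volume of $B_{2^{-n}}(y)$. By the Poincar\'e inequality, the variance of $\zeta$ with respect to $\pi_n$ tends to zero. These functions $\zeta$ separate the points of $\Sigma$, so every weak limit of $\pi_n$ is a Dirac mass. If $(y,p')\in\cZ$, then \eqref{Vq} shows that this mass lies at $p'$. Thus $\pi_n\to\delta_{p'}$, and each fibre of $\cZ$ over $M$ has at most one point.

Consider the essential cluster set of $v$ at $y$. Since $\cZ$ is closed, this set contains at most one point $p'$ of $\Sigma^*$. It cannot equal $\{p',\theta_*\}$. Otherwise, for $\zeta$ equal to $1$ near $p'$, the function $\zeta(v)$ would be a nonconstant $W^{1,2}$ function with values in $\{0,1\}$ on a small ball. So the cluster set is a single point for every $y$, and $v$ has a continuous representative. Finally, $\pi_n\to\delta_{p'}$ implies that $v(y)=p'$.
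\end{proof}

\begin{lemma}\label{ismorph}
The map $v$ is an $\cL$-morphism, and its measure is uniformly bounded on unit balls.
\end{lemma}

\begin{proof}
Push forward $\sigma_j\,dy$ by $y\mapsto(y,\theta_j(y))$. By \eqref{pot} and (G1), these measures are locally bounded on $M\times(S\setminus\{\theta_*\})$. A subsequential limit is supported in $\cZ$. So it is the lift to the graph of $v$ of a Radon measure $\sigma$ on the open set $\{v\ne\theta_*\}$. For each compact $K\subset\Sigma^*$, the measure $\sigma(B_1(y)\cap v^{-1}(K))$ is bounded uniformly in $y$. Passing to the limit in Lemma \ref{simple}, we get
\begin{equation}\label{limineq}
\Delta\beta_+^3(v)\ge3(\beta_+^2L\beta)(v)\,\sigma\quad\text{on }M
\end{equation}
for every admissible $\beta$.

Let $F\in C^\infty(\Sigma)$, extended continuously to $S$. Take $\beta=1+\eps F-\kappa V$ with $\eps|F|\le\frac12$. Then $L\beta\ge\eps LF-C\kappa\one_{K_0}$ on $\Sigma^*$.

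If $\theta_*\in\Sigma$, first choose $F=|z-\theta_*|^2$, so that $LF$ is positive near $\theta_*$. Test \eqref{limineq} with a cut-off function for $B_1(y)\subset B_2(y)$, and let $\kappa\to0$. This shows that $\sup_y\sigma(B_1(y))<\infty$. If $\theta_*\notin\Sigma$, this bound is already known.

For general $F$ we can now let $\kappa\to0$ by dominated convergence. This gives
$$\Delta(1+\eps F(v))^3\ge3\eps(1+\eps F(v))^2(LF)(v)\,\sigma.$$
Divide by $3\eps$ and let $\eps\to0$, and then replace $F$ by $-F$. We conclude that $\Delta F(v)=(LF)(v)\sigma$. This is \eqref{morph} with the measure $\sigma/a(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liouville}]
By Lemma \ref{ismorph} and Theorem \ref{morphthm}, $v$ is constant. Since $(x_\infty,p)\in\cZ$, we have $v\equiv p$ and $\cZ\subset M\times\{p\}$.

Choose an admissible $\beta$ with $\beta(p)>0$ and $L\beta(p)>0$. For instance, extend $1+|z-p|^2$ continuously and subtract $\kappa V$ with $\kappa$ small. Put $c=m_\beta(p)/2>0$, and fix $r>0$. At the points of $B_r(x_j)$ where $\sigma_j>0$, the value $\theta_j$ is uniformly close to $p$ or to $\theta_*$ when $j$ is large. Near $\theta_*$, both $m_\beta$ and $\one_{K_0}$ vanish. Hence for large $j$,
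$$m_\beta(\theta_j)\sigma_j\ge c\,\nu_j-C\one_{M_j\setminus B_r(x_j)}\one_K(u_j)e_j,$$
where $C$ and the compact set $K\subset\Omega$ do not depend on $r$. Apply $G_j$ to the inequality of Lemma \ref{simple}, and evaluate at $x_j$. By \eqref{norm},
$$c\le\alpha_jG_j\Phi_j(x_j)-\Phi_j(x_j)+o(1)+C\,G_j\big[\one_{M_j\setminus B_r(x_j)}\one_K(u_j)e_j\big](x_j).$$
We have $\Phi_j(x_j)\to\beta(p)^3$. Also $\Phi_j\to\beta(p)^3$ boundedly almost everywhere, so (G3) gives $\alpha_jG_j\Phi_j(x_j)\to\beta(p)^3$.

If $M$ is a sphere, the last term vanishes for large $r$. If $M=\R^l$, then $\alpha_j=1$, and the last term is at most $Ce^{-r/C}$ by (G1), (G3) and \eqref{pot}. Letting $j\to\infty$ and then $r\to\infty$, we obtain $c\le0$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N=N_R$, with $R$ so large that Theorem \ref{liouville} applies for $l=2,\dots,k$. The quasi-harmonic sphere was constructed in Section \ref{s3}.
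\end{proof}

\begin{remark}
This argument cannot be made uniform in $l$. The Gaussian space is a limit of projections of round spheres of growing dimension, and the map $z$ is a nonconstant morphism on it.
\end{remark}

\section{Finite time blow-up}\label{s5}

In this section we realize $U$ as a singularity of the flow on a closed manifold. We use a Lyapunov-Perron argument in similarity variables, as is usual for self-similar blow-up (cf.\ \cite{BDS,GKS}), followed by a gluing. No information on the spectrum of $U$ is needed.

We work in the Cartesian coordinates of $Y_R=\R^{12}$, with Christoffel symbols $\Gamma$. The self-similar solution is
$$u_*(x,t)=R\,\iota\Big(\frac{x}{\sqrt{|x|^2-t}}\Big),\qquad x\in\R^3,\quad -1\le t<0.$$
It satisfies $|\nabla^iu_*|\le C(|x|^2-t)^{-i/2}$ and $|\partial_tu_*|\le C(|x|^2-t)^{-1}$. The linearization of the flow at a map $u$ is
$$\mathcal P_u\phi=\partial_t\phi-\Delta\phi-2\Gamma(u)(\nabla u,\nabla\phi)-(D_\phi\Gamma)(u)(\nabla u,\nabla u).$$
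In the variables $y=x/\sqrt{-t}$ and $\tau=-\log(-t)$, the equation $\mathcal P_{u_*}\phi=F$ becomes
$$\partial_\tau\phi=J\phi+e^{-\tau}F,$$
where $J$ is the Jacobi operator of the $f$-energy at $U$. This operator is self-adjoint on the Gaussian $L^2$ space of vector fields along $U$. It differs from $\Delta_f$ by lower order terms with bounded coefficients. So it has compact resolvent, and its eigenvalues $-\mu_i$ satisfy $\mu_i\to\infty$.

Fix $\kappa\in(0,1)$ such that $\kappa/2\ne\mu_i$ for all $i$. Put $\varrho=\min\{1,\sqrt{|x|^2-t}\}$ and
$$\|\phi\|_{\mathcal X}=\sup\big(\varrho^{-\kappa}|\phi|+\varrho^{1-\kappa}|\nabla\phi|\big),\qquad \|F\|_{\mathcal Y}=\sup\varrho^{2-\kappa}|F|.$$

\begin{lemma}\label{linear}
On $\R^3\times[-1,0)$, the operator $\mathcal P_{u_*}$ has a bounded linear right inverse $\mathcal S_*:\mathcal Y\to\mathcal X$.
\end{lemma}

\begin{proof}
Let $\|F\|_{\mathcal Y}\le1$. Then $|e^{-\tau}F|\le e^{-\kappa\tau/2}$. Let $F_i(\tau)$ be the coefficients of $e^{-\tau}F$ in an orthonormal eigenbasis of $J$. Choose $\varphi_i\in C_0^\infty$ dual to the finitely many eigenfunctions with $\mu_i<\kappa/2$. Let $\phi=\mathcal S_*F$ be the solution, bounded on compact time intervals, with initial value
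$$\phi|_{\tau=0}=-\sum_{\mu_i<\kappa/2}\Big(\int_0^\infty e^{\mu_i\tau}F_i(\tau)\,d\tau\Big)\varphi_i.$$
The eigenfunction expansion shows that the Gaussian $L^2$ norm of $\phi(\cdot,\tau)$ is at most $Ce^{-\kappa\tau/2}$. By local parabolic estimates, for each $K$,
\begin{equation}\label{inner}
|\phi|\le C_K(-t)^{\kappa/2}\quad\text{on }\{|x|\le K\sqrt{-t}\}.
\end{equation}

Since $u_*$ solves the flow, $\mathcal P_{u_*}$ is the covariant heat operator along $u_*$ plus a curvature term of size $O(|\nabla u_*|^2)$. So Kato's inequality gives
\begin{equation}\label{kato}
\big(\partial_t-\Delta-C|x|^{-2}\big)|\phi|_{g_R}\le C\big(|x|^{\kappa-2}+1\big).
\end{equation}
For $n\in\{\kappa,2\}$, let $b_n=|x|^n+\frac12K^2t|x|^{n-2}$. If $K$ is large, then on $\{|x|\ge K\sqrt{-t}\}$ we have
$$\tfrac12|x|^n\le b_n\le|x|^n,\qquad \big(\partial_t-\Delta-C|x|^{-2}\big)b_n\ge|x|^{n-2}.$$
Compare $|\phi|_{g_R}$ with a multiple of $b_\kappa+b_2$ on this region, using \eqref{inner} on the lateral boundary. This gives $|\phi|\le C(|x|^\kappa+|x|^2)$ there. In particular $\phi$ is bounded on $\{|x|=1\}$. The maximum principle for \eqref{kato} then bounds $\phi$ on $\{|x|\ge1\}$. Altogether $|\phi|\le C\varrho^\kappa$. Parabolic estimates on cylinders of size comparable to $\varrho$, up to the initial time, give $|\nabla\phi|\le C\varrho^{\kappa-1}$.
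\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
It suffices to treat $M=M_1$, since the solution can be taken independent of the second factor. By parabolic scaling we may dilate $M$. So assume that $M$ contains a Euclidean ball $B_{4\Lambda}$, with $\Lambda$ large, and has geometry bounded uniformly in $\Lambda$. Extend $\varrho$ by $1$ outside this ball. All cut-off functions below vary at scale $\Lambda$.

Let $\bar u=\chi_0u_*$, where $\chi_0=1$ on $B_{3\Lambda}$ and $\chi_0$ is supported in $B_{4\Lambda}$. The error $E=\partial_t\bar u-\tau(\bar u)$ satisfies $\|E\|_{\mathcal Y}\le C\Lambda^{-2}$.

Let $\chi_1=1$ on $B_\Lambda$, with support in $B_{2\Lambda}$. Let $\tilde\chi_1=1$ on $B_{2\Lambda}$, with support in $B_{3\Lambda}$. Let $\tilde\chi_2=1$ outside $B_\Lambda$ and $\tilde\chi_2=0$ on $B_{\Lambda/2}$. Denote by $\mathcal S_0$ the solution operator of the inhomogeneous heat equation on $M$ with zero initial value, and put
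$$\mathcal S_1F=\tilde\chi_1\mathcal S_*(\chi_1F)+\tilde\chi_2\mathcal S_0\big((1-\chi_1)F\big).$$
This operator is bounded from $\mathcal Y$ to $\mathcal X$, uniformly in $\Lambda$. Outside $B_{\Lambda/2}$, the derivatives of the cut-off functions and the lower order coefficients of $\mathcal P_{\bar u}$ are $O(\Lambda^{-1})$. Hence $\mathcal P_{\bar u}\mathcal S_1=I+O(\Lambda^{-1})$ on $\mathcal Y$. So for large $\Lambda$, the operator $\mathcal P_{\bar u}$ has a uniformly bounded right inverse $\mathcal S$.

The map $u=\bar u+\phi$ solves the flow if $\mathcal P_{\bar u}\phi=Q(\phi)-E$, where $Q$ collects the terms of order at least two in $\phi$. Since $|\nabla\bar u|\le C/\varrho$ and $\varrho\le1$, on the unit ball of $\mathcal X$ we have $Q(0)=0$ and
$$\|Q(\phi)-Q(\phi')\|_{\mathcal Y}\le C\big(\|\phi\|_{\mathcal X}+\|\phi'\|_{\mathcal X}\big)\|\phi-\phi'\|_{\mathcal X}.$$
For large $\Lambda$, the contraction principle gives a solution of $\phi=\mathcal S(Q(\phi)-E)$ with $\|\phi\|_{\mathcal X}\le C\Lambda^{-2}$.

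By parabolic regularity, $u$ is smooth on $M\times(-1,0)$. It takes values in the core, so it is a null-homotopic solution of the flow into $N$. The bound on $\phi$ shows that $|\nabla u|\le C(-t)^{-1/2}$, and that $u(\sqrt{-t}\,y,t)\to U(y)$ in $C^1_{\rm loc}$ as $t\to0$. Since $dU(0)\ne0$, the flow starting from $u(\cdot,-\frac12)$ blows up at the stated rate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complete}]
Take $Y_R$ for any large $R$. The distance function $R+s$ is convex because $\omega'\ge0$. Harmonic maps from closed manifolds are constant by Proposition \ref{onecore}. The map $U$ has bounded image, and the flows just constructed take values in the core of $Y_R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} R. Assimos and J. Jost, \emph{Harmonic maps from surfaces of arbitrary genus into spheres}, arXiv:1910.13966.

\bibitem{BDS} P. Biernat, R. Donninger and B. Sch\"orkhuber, \emph{Stable self-similar blowup in the supercritical heat flow of harmonic maps}, arXiv:1610.09497.

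\bibitem{Bo} A. Borel, \emph{Compact Clifford-Klein forms of symmetric spaces}, Topology 2 (1963), 111--122.

\bibitem{CHN} J. Cheeger, R. Haslhofer and A. Naber, \emph{Quantitative stratification and the regularity of harmonic map flow}, arXiv:1308.2514.

\bibitem{DL} W. Y. Ding and F. H. Lin, \emph{A generalization of Eells-Sampson's theorem}, J. Partial Differential Equations 5 (1992), no. 4, 13--22.

\bibitem{ES} J. Eells and J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. 86 (1964), 109--160.

\bibitem{Fan} H. Fan, \emph{Existence of the self-similar solutions in the heat flow of harmonic maps}, Sci. China Ser. A 42 (1999), 113--132.

\bibitem{Fu} B. Fuglede, \emph{Harmonic morphisms between Riemannian manifolds}, Ann. Inst. Fourier 28 (1978), 107--144.

\bibitem{Ga} A. Gastel, \emph{Singularities of first kind in the harmonic map and Yang-Mills heat flows}, Math. Z. 242 (2002), 47--62.

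\bibitem{GKS} I. Glogi\'c, S. Kistner and B. Sch\"orkhuber, \emph{Existence and stability of shrinkers for the harmonic map heat flow in higher dimensions}, arXiv:2304.04104.

\bibitem{HLX} B. Hua, S. Liu and C. Xia, \emph{Liouville theorems for $f$-harmonic maps into Hadamard spaces}, Pacific J. Math. 290 (2017), 381--402.

\bibitem{Is} T. Ishihara, \emph{A mapping of Riemannian manifolds which preserves harmonic functions}, J. Math. Kyoto Univ. 19 (1979), 215--229.

\bibitem{Ke} W. S. Kendall, \emph{The propeller: a counterexample to a conjectured criterion for the existence of certain convex functions}, J. London Math. Soc. (2) 46 (1992), 364--374.

\bibitem{LS1} J. Li and L. Sun, \emph{A note on the nonexistence of quasi-harmonic spheres}, arXiv:1604.02696.

\bibitem{LS2} J. Li and L. Sun, \emph{Liouville theorem for quasi-harmonic sphere}, arXiv:2609.23359.

\bibitem{LiW} J. Li and M. Wang, \emph{Liouville theorems for self-similar solutions of heat flows}, J. Eur. Math. Soc. 11 (2009), 207--221.

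\bibitem{LY} J. Li and Y. Yang, \emph{Nonexistence of quasi-harmonic spheres with large energy}, Manuscripta Math. 138 (2012), 161--169.

\bibitem{LZ} J. Li and X. Zhu, \emph{Non existence of quasi-harmonic spheres}, Calc. Var. Partial Differential Equations 37 (2010), 441--460.

\bibitem{LYau} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{Lin} F. H. Lin, \emph{Gradient estimates and blow-up analysis for stationary harmonic maps}, Ann. of Math. (2) 149 (1999), 785--829.

\bibitem{LW} F. H. Lin and C. Y. Wang, \emph{Harmonic and quasi-harmonic spheres}, Comm. Anal. Geom. 7 (1999), 397--429.

\bibitem{SaU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. (2) 113 (1981), 1--24.

\bibitem{ScU} R. Schoen and K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. 17 (1982), 307--335.

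\bibitem{St} M. Struwe, \emph{On the evolution of harmonic maps in higher dimensions}, J. Differential Geom. 28 (1988), 485--502.

\end{thebibliography}

\end{document}
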